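\documentclass{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir,booktabs,array}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CTT}{\textsf{CTT}$_{\mathrm{clk}}$}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\lat}[1]{\mathord{\blacktriangleright}_{#1}}
\newcommand{\isect}{{\textstyle\bigcap}}
\newcommand{\rel}[1]{\lvert #1\rvert}
\newcommand{\ev}{\Downarrow}
\newcommand{\conv}{\leftrightarrow}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\U}{\kw{U}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\void}{\kw{void}}
\newcommand{\unit}{\kw{unit}}
\newcommand{\fix}{\kw{fix}\,}

\title{Clocks as Finite Sets:\\
An Elementary Semantics for Guarded Computational Type Theory}
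\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sterling and Harper's Guarded Computational Type Theory combines guarded
recursion, clock irrelevance, ordinary universes and canonicity. Its semantics
was developed inside a presheaf topos of clocks. We prove the same theorem with
plain sets. A clock is a finite set of natural numbers, time passes when numbers
are deleted from a program, and a type denotes one partial equivalence relation
on closed programs. A single short lemma about deletions replaces the topos and
its logic. The new semantics also validates the commutation of the later
modality with function types, whose propositional form we show to fail in the
original topos.
\end{abstract}

\section{Introduction}

A total language can accept a recursive definition of a stream only if each
element arrives after finitely many steps. Nakano's \emph{later} modality
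$\lat{}$ turns this requirement into a matter of typing~\cite{nakano}. An
element of $\lat{}A$ is an element of $A$ that may be used one step from now,
and every function $\lat{}A\to A$ has a fixed point. The equation
$S=\bool\times\lat{}S$ describes streams with an immediate head and a delayed
tail.

\paragraph{Clocks} A function on such streams cannot look ahead, so even taking
the tail is not a function $S\to S$. Atkey and McBride~\cite{am} removed this
limitation by indexing the modality with a \emph{clock} $k$ and quantifying over
clocks. The quantifier obeys the laws of \emph{force} and \emph{clock
irrelevance}:
\[
  \forall k.\,\lat{k}A\;\cong\;\forall k.\,A,
  \qquad\qquad
  \forall k.\,A\;\cong\;A\quad(k\text{ not free in }A).
\]
With them, quantifying the clock of a guarded stream produces an ordinary stream.

\subsection{Clocks, universes and canonicity}

A universe closed under $\lat{k}$ has elements that depend on $k$ in an
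essential way, which puts it at odds with clock irrelevance. The usual remedy
indexes universes by sets of clocks~\cite{bm20}. Sterling and Harper~\cite{sh}
avoided this by reading the irrelevant quantifier as an intersection
$\isect k.A$ of types of untyped programs. We write \CTT{} for their theory.
Their main result is the following.

\begin{theorem}\label{thm:main}
The judgments of \CTT{} have a meaning explanation, in terms of the evaluation
of untyped programs, with these properties.
\begin{enumerate}
\item \emph{Type system.} Each type determines a partial equivalence relation on
  programs. Types and their relations respect computation.
\item \emph{Simple universes.} There is a predicative, cumulative hierarchy
  $\U_0,\U_1,\dots$, not indexed by clocks, and closed under all connectives,
  including the later modalities and both clock quantifiers.
\item \emph{Rules.} The rules of Figure~\ref{fig:rules} are valid. They include
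  guarded recursion, and they give clock irrelevance and force as equalities of
  types.
\item \emph{Canonicity.} Every closed element of $\bool$ evaluates to $\kw{tt}$
  or $\kw{ff}$, and $\void$ has no closed element.
\end{enumerate}
\end{theorem}

Here, as in~\cite{sh}, the last item is read off from the meaning of the base
types. The work lies in constructing a meaning explanation for which the other
three hold as well. We prove the four items as
Theorems~\ref{thm:hierarchy}, \ref{thm:canonicity} and~\ref{thm:rules}.

\subsection{Clocks as finite sets}

In~\cite{sh} a clock is a name, and a separate \emph{world} records how much
time each name has left. Passing to a future world may add names, identify
names, and lower times. We instead let a clock \emph{be} the finite set of ticks
it has left, a tick being a natural number, and we write such sets directly into
programs. The only operation is to delete some numbers everywhere and close up
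the gaps. The type $\lat{\kappa}A$ means $A$ after the largest tick of $\kappa$
has been deleted. Force becomes an observation: if we add to $\kappa$ a very
large new tick, then deleting that tick gives back $\kappa$ and disturbs nothing
else.

This simplifies the proof in three places.
\begin{enumerate}
\item There are no worlds, no topos and no Kripke--Joyal forcing. What we need
  to know about clocks is Lemma~\ref{lem:clock}. Canonicity is a statement about
  actual programs, and does not have to be extracted from an internal logic.
\item There is one first-order syntax. The higher-order syntax of programs
  in~\cite{sh}, and the elaboration into it, are not needed.
\item One closure lemma replaces the separate inductions showing that the type
  hierarchy is single-valued, is valued in partial equivalence relations, and
  respects computation. For this we use a method of Harper~\cite{harper}.
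\end{enumerate}
The argument is self-contained and takes place in ordinary set theory. It
includes the verification of every rule, which~\cite{sh} leaves to a Coq
development.

The change of model has a further benefit. One of the logical laws claimed
in~\cite{sh}, that the later modality commutes with implication, is false in the
topos used there (Appendix~\ref{app}). The corresponding rule for function types
does hold in the present semantics.

\section{Programming in \CTT}

The language is that of~\cite{sh}. It has term variables $x$ and clock variables
$k$, and terms are taken up to renaming of bound variables.
\[
\begin{array}{r@{\;}c@{\;}l}
M,N,O,A,B&::=&x\mid\lambda x.M\mid M\,N\mid\Lambda k.M\mid M\,k\mid
  \langle M,N\rangle\mid M.1\mid M.2\mid\fix x.M\\
&\mid&\star\mid\kw{tt}\mid\kw{ff}\mid\kw{if}(M;N;O)\mid\kw{ze}\mid\kw{su}(M)
  \mid\kw{ifze}(M;N;x.O)\\
&\mid&\kw{sup}(M;y.O)\mid\kw{wrec}(M;x,w,z.N)\\
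&\mid&\Pi x{:}A.B\mid\Sigma x{:}A.B\mid\kw{W}x{:}A.B\mid\kw{Eq}_A(M,N)
  \mid\Pi k.A\mid\isect k.A\mid\lat{k}A\\
&\mid&\void\mid\unit\mid\bool\mid\kw{nat}\mid\U_i\qquad(i\in\Nat)
\end{array}
\]
We call these \emph{formal terms}. We write $A\to B$ and $A\times B$ for
non-dependent $\Pi$ and $\Sigma$, and $B[N]$ for substitution when the variable
is clear. There are two clock quantifiers. An element of $\Pi k.A$ takes a clock
as an argument, whereas an element of $\isect k.A$ is one program that belongs
to $A$ for every clock. Guarded streams and ordinary streams are defined by
\[
  \kw{stream}=\Lambda k.\,\fix X.\,\bool\times\lat{k}X,
  \qquad
  \kw{sequence}=\isect k.\,\kw{stream}\,k .
\]
We return to them in Section~\ref{sec:streams}.

\section{Mathematical Meaning Explanation}

We first define clocks and evaluation, then build the hierarchy of closed types,
and finally interpret open judgments by substitution.

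\subsection{Clocks and deletions}

\begin{definition}
A \emph{clock} $\kappa$ is a finite subset of $\Nat$. The \emph{deletion} of a
finite set $S\subset\Nat$ is the unique increasing bijection
$f:\Nat\setminus S\to\Nat$. It acts on clocks by
$f\kappa=\{f(n):n\in\kappa\setminus S\}$. For $\kappa\neq\emptyset$, we write
$t_\kappa$ for the deletion of $\{\max\kappa\}$.
\end{definition}

For example, $t_{\{0,3\}}$ sends $\{0,3\}$ to $\{0\}$, sends $\{3,5\}$ to
$\{4\}$, and fixes $\{0,2\}$. The letters $f,g,h$ always denote deletions.
Composed as partial maps, deletions form a monoid acting on clocks.

A \emph{term} is like a formal term, except that a clock may stand in place of a
clock variable in $M\,k$ and $\lat{k}A$. A \emph{program} is a term with no free
variables of either kind. A deletion acts on a term by acting on each clock in
it. This action commutes with substitution, and it fixes every formal term.

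\begin{lemma}[Clocks]\label{lem:clock}\leavevmode
\begin{enumerate}
\item[\textup{(C1)}] Every deletion is surjective on clocks and on programs.
\item[\textup{(C2)}] For $\kappa\neq\emptyset$, the deletions of the form
  $g\,t_\kappa$ are exactly those of the form $t_{f\kappa}\,f$ with
  $f\kappa\neq\emptyset$.
\item[\textup{(C3)}] Given a clock $\kappa$ and finitely many terms, there is a
  clock $\kappa^+\neq\emptyset$ such that $t_{\kappa^+}$ sends $\kappa^+$ to
  $\kappa$ and fixes those terms.
\end{enumerate}
\end{lemma}

\begin{proof}
(C1) Replace each clock by its inverse image.

(C2) Let $e=\max\kappa$. The deletions $g\,t_\kappa$ are those that delete $e$.
Suppose $f\kappa\ne\emptyset$. Either $f$ deletes $e$, or $f(e)=\max f\kappa$
and $t_{f\kappa}$ deletes $f(e)$. In both cases $t_{f\kappa}f$ deletes $e$.
Conversely, if $e\in S$ then the deletion of $S$ is $t_{f\kappa}f$, where $f$ is
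the deletion of $S\setminus\{e\}$.

(C3) Take $\kappa^+=\kappa\cup\{e\}$, with $e$ larger than every tick in
$\kappa$ and in the given terms.
\end{proof}

\subsection{Operational semantics}

Evaluation is lazy. The \emph{eliminations} are $M\,N$, $M\,\kappa$, $M.1$,
$M.2$, $\kw{if}$, $\kw{ifze}$ and $\kw{wrec}$. A \emph{value} is a program that
is neither an elimination nor a fixed point. An elimination steps when its first
argument steps, and the remaining transitions are these:
\begin{gather*}
(\lambda x.M)\,N\mapsto M[N]\qquad
(\Lambda k.M)\,\kappa\mapsto M[\kappa]\qquad
\langle M_1,M_2\rangle.j\mapsto M_j\qquad
\fix x.M\mapsto M[\fix x.M]\\
\kw{if}(\kw{tt};N;O)\mapsto N\quad\;
\kw{if}(\kw{ff};N;O)\mapsto O\quad\;
\kw{ifze}(\kw{ze};N;x.O)\mapsto N\quad\;
\kw{ifze}(\kw{su}(M);N;x.O)\mapsto O[M]\\
\kw{wrec}(\kw{sup}(M;y.O);x,w,z.N)\mapsto
  N[M/x,\ \lambda y.O/w,\ \lambda y.\kw{wrec}(O;x,w,z.N)/z].
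\end{gather*}
Write $M\ev V$ if $M$ reaches the value $V$, which is then unique. Write
$M\preceq M'$ if $M\ev V$ implies $M'\ev V$, and $M\simeq M'$ if this holds in
both directions. A program is $\simeq$ to its reducts.

\begin{lemma}\label{lem:eval}
If $M\ev V$ then $fM\ev fV$. If $M\preceq M'$ then $fM\preceq fM'$,
$M.j\preceq M'.j$, $M\,N\preceq M'N$ and $M\,\kappa\preceq M'\kappa$.
\end{lemma}

\begin{proof}
No transition inspects a clock, so the run of $fM$ is the image under $f$ of the
run of $M$, and one ends in a value exactly when the other does. An elimination
has a value only if its first argument has one, and it depends on that argument
only through this value.
\end{proof}

\subsection{Type systems}

\begin{definition}
A \emph{type system} is a partial function $\sigma$ from programs to binary
relations on programs. We write $A\in\sigma$ when it is defined at $A$, and
$\rel A$ for the relation. For all $A\in\sigma$ we require:
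\begin{enumerate}
\item[(T1)] $\rel A$ is a partial equivalence relation (PER), that is, symmetric
  and transitive. If $(M,N)\in\rel A$ and $M\preceq M'$, then $(M',N)\in\rel A$.
\item[(T2)] If $A\preceq A'$, then $A'\in\sigma$ and $\rel{A'}=\rel A$.
\item[(T3)] For every $f$ we have $fA\in\sigma$, and $(M,N)\in\rel A$ implies
  $(fM,fN)\in\rel{fA}$.
\end{enumerate}
\end{definition}

Without (T3) this is the notion of type system in~\cite{sh}. We order type
systems by inclusion of graphs. The empty function is a type system, and so is
the union of any chain of type systems.

Write $A\doteq_\sigma A'$ if $A,A'\in\sigma$ and $\rel{fA}=\rel{fA'}$ for all
$f$. This is a PER, and it is preserved by deletions. A term $B$ with at most
$x$ free is a \emph{family over $A$} in $\sigma$ if $A\in\sigma$ and, for every
$f$ and every $(N,N')\in\rel{fA}$, the programs $(fB)[N]$ and $(fB)[N']$ are in
$\sigma$ and have the same relation. In that case $fB$ is a family over $fA$.

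\subsection{Closure under the type formers}

Fix $i\in\Nat$, and suppose that type systems $\tau_j$ have been defined for
$j<i$. For a type system $\sigma$, define a partial function $\Phi_i(\sigma)$ as
follows. It is defined at a program when that program evaluates to a value $V$
in Figure~\ref{fig:table} whose condition holds. Its result is the relation in
the same row. The conditions and the relations $\rel{-}$ in the figure refer to
$\sigma$.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l l >{\raggedright\arraybackslash}p{0.53\linewidth}@{}}
\toprule
Value $V$ & Condition & $M$ and $M'$ are related when\\
\midrule
$\void$ & none & never\\
$\unit$ & none & both evaluate to $\star$\\
$\bool$ & none & both evaluate to $\kw{tt}$, or both to $\kw{ff}$\\
$\kw{nat}$ & none & inductively: both evaluate to $\kw{ze}$, or
  $M\ev\kw{su}(N)$ and $M'\ev\kw{su}(N')$ with $N,N'$ related\\
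$\kw{Eq}_A(N,N')$ & $A\in\sigma$; $(N,N),(N',N')\in\rel A$ &
  both evaluate to $\star$, and $(N,N')\in\rel A$\\
$\Sigma x{:}A.B$ & $B$ is a family over $A$ &
  $(M.1,M'.1)\in\rel A$ and $(M.2,M'.2)\in\rel{B[M.1]}$\\
$\Pi x{:}A.B$ & $B$ is a family over $A$ &
  $((fM)\,N,(fM')\,N')\in\rel{(fB)[N]}$ for all $f$ and all
  $(N,N')\in\rel{fA}$\\
$\kw{W}x{:}A.B$ & $B$ is a family over $A$ & $M\mathrel{R_{\mathrm{id}}}M'$
  (see the text)\\
$\Pi k.A$ & $A[\kappa]\in\sigma$ for all $\kappa$ &
  $(M\,\kappa,M'\kappa)\in\rel{A[\kappa]}$ for all $\kappa$\\
$\isect k.A$ & $A[\kappa]\in\sigma$ for all $\kappa$ &
  $(M,M')\in\rel{A[\kappa]}$ for all $\kappa$\\
$\lat{\kappa}A$ & $\kappa=\emptyset$ or $t_\kappa A\in\sigma$ &
  $\kappa=\emptyset$ or $(t_\kappa M,t_\kappa M')\in\rel{t_\kappa A}$\\
$\U_j$ & $j<i$ & $M\doteq_{\tau_j}M'$\\
\bottomrule
\end{tabular}
\caption{The operator $\Phi_i$.}\label{fig:table}
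\end{figure}

In the row for $\kw W$, the relations $R_f$, one for each deletion, are the
least ones such that $M\mathrel{R_f}M'$ whenever $M\ev\kw{sup}(N;y.O)$,
$M'\ev\kw{sup}(N';y.O')$, $(N,N')\in\rel{fA}$, and
\[
  (gO)[L]\mathrel{R_{gf}}(gO')[L']
  \quad\text{for all $g$ and all }(L,L')\in\rel{(gfB)[gN]}.
\]

\begin{lemma}[Closure]\label{lem:closure}
$\Phi_i$ is a monotone map from type systems to type systems.
\end{lemma}

\begin{proof}
\emph{Monotonicity.} When the condition of a row holds in $\sigma$, the row
consults only the relations of programs in $\sigma$. These are unchanged in any
larger type system.

(T2) holds because $\Phi_i(\sigma)$ depends on a program only through its value.

(T1) For $\Sigma$ and $\Pi$, the family condition says that $\rel{(fB)[N]}$
depends only on the class of $N$ in $\rel{fA}$. So symmetry and transitivity are
inherited from $\sigma$; for transitivity at $\Pi$, apply the two hypotheses to
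$(N,N)$ and $(N,N')$. For $\kw W$, use the same argument for all $R_f$ at once,
by induction on the first derivation. The $\kw{nat}$ row is a similar induction,
and the other rows are PERs by inspection. Closure under $\preceq$ is immediate
for the rows defined by evaluating $M$. For the others it follows from
Lemma~\ref{lem:eval}, together with (T1) for $\sigma$, the family condition in
the case of $\Sigma$, and (T2) for $\tau_j$ in the case of $\U_j$.

(T3) By Lemma~\ref{lem:eval} it suffices to check that $fV$ meets its condition,
and that $f$ carries the relation of $V$ into that of $fV$.
\begin{itemize}
\item For base types, use Lemma~\ref{lem:eval}. For $\kw{Eq}$ and $\Sigma$, use
  also (T3) for $\sigma$.
\item For $\Pi$ and $\U_j$, the relation already quantifies over all deletions.
\item For $\kw W$, the clauses for $fV$ are those defining the relations
  $R_{gf}$, so the relation of $fV$ is $R_f$. The premises of
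  $fM\mathrel{R_f}fM'$ follow from those of $M\mathrel{R_{\mathrm{id}}}M'$ by
  taking $gf$ in place of $g$.
\item For $\Pi k$ and $\isect k$, every clock has the form $f\kappa$ by (C1),
  and $(fA)[f\kappa]=f(A[\kappa])$. Use (T3) for $\sigma$.
\item For $\lat\kappa A$, there is nothing to prove if $f\kappa=\emptyset$.
  Otherwise $t_{f\kappa}f=g\,t_\kappa$ for some $g$ by (C2). Apply (T3) for
  $\sigma$ to $g$ and $t_\kappa A$.\qedhere
\end{itemize}
\end{proof}

\subsection{The universe hierarchy}

Starting from the empty type system, iterate $\Phi_i$ through the ordinals,
taking unions at limits. By Lemma~\ref{lem:closure} this is an increasing chain
of type systems. The programs form a set, so the chain is eventually constant.
Define $\tau_i$ to be its final value, and put $\tau_\omega=\bigcup_i\tau_i$.

\begin{theorem}\label{thm:hierarchy}
Each $\tau_i$ is a type system with $\Phi_i(\tau_i)=\tau_i$. Moreover
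$\tau_0\subseteq\tau_1\subseteq\cdots$, and $\tau_\omega$ is a type system.
\end{theorem}

\begin{proof}
The first claim holds by construction. For $j<i$ we have
$\Phi_j(\tau_i)\subseteq\Phi_i(\tau_i)=\tau_i$. By monotonicity, every stage of
the iteration of $\Phi_j$ is then contained in $\tau_i$. Hence
$\tau_j\subseteq\tau_i$, and $\tau_\omega$ is the union of a chain.
\end{proof}

From now on $\rel A$ is taken in $\tau_\omega$, and we write $\doteq_i$ and
$\doteq$ for equality of types in $\tau_i$ and $\tau_\omega$. Because $\tau_i$
is a fixed point, Figure~\ref{fig:table} describes its types and their relations
exactly. The next two lemmas contain the laws of the later modality and of the
intersection.

\begin{lemma}\label{lem:later}
If $\kappa=\emptyset$ or $t_\kappa A\doteq_i t_\kappa A'$, then
$\lat\kappa A\doteq_i\lat\kappa A'$.
\end{lemma}

\begin{proof}
Both programs are in $\tau_i$. Apply a deletion $f$ to them. If
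$f\kappa=\emptyset$, both relations are total. Otherwise they are the inverse
images under $t_{f\kappa}$ of $\rel{t_{f\kappa}fA}$ and $\rel{t_{f\kappa}fA'}$,
and these agree by (C2).
\end{proof}

\begin{lemma}\label{lem:equations}
In each of the following pairs of programs, if the second is in $\tau_i$ then so
is the first, and the two have the same relation:
\begin{enumerate}
\item[\textup{(a)}] $\isect k.A$ and $A$, where $k$ is not free in $A$;
\item[\textup{(b)}] $\isect k.\lat kA$ and $\isect k.A$;
\item[\textup{(c)}] $\lat\kappa(Qx{:}A.B)$ and
  $Qx{:}\lat\kappa A.\,\lat\kappa B$, where $Q$ is $\Sigma$ or $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the intersection of a nonempty constant family.

(b) Each $A[\kappa]$ is in $\tau_i$. By (T3) so is $\lat\kappa A[\kappa]$, and
$\rel{A[\kappa]}\subseteq\rel{\lat\kappa A[\kappa]}$. This gives typehood and
one inclusion. Conversely, let $(M,M')\in\rel{\isect k.\lat kA}$ and let
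$\kappa$ be any clock. Choose $\kappa^+$ by (C3) for the terms $A,M,M'$, and put
$t=t_{\kappa^+}$. Since $(M,M')\in\rel{\lat{\kappa^+}A[\kappa^+]}$, we get
\[
  (M,M')=(tM,tM')\in\rel{t(A[\kappa^+])}=\rel{A[\kappa]}.
\]

(c) If $\kappa=\emptyset$, the first program is in $\tau_i$ and both relations
are total. Otherwise put $t=t_\kappa$; the hypothesis gives $tA\in\tau_i$. By
(C2), the deletions $h=gt$ are exactly the composites $h=sf$ with
$f\kappa\neq\emptyset$ and $s=t_{f\kappa}$. For such a composite,
Figure~\ref{fig:table} gives
\begin{align}
  (L,L')\in\rel{f(\lat\kappa A)}&\iff(sL,sL')\in\rel{hA},\label{eq:dom}\\
  (P,P')\in\rel{(f(\lat\kappa B))[L]}&\iff(sP,sP')\in\rel{(hB)[sL]}.
  \label{eq:cod}
\end{align}
Line~\eqref{eq:cod} applies whenever $(L,L)\in\rel{f(\lat\kappa A)}$, and then
$(hB)[sL]\in\tau_i$ because $\lat\kappa B$ is a family over $\lat\kappa A$.
By (C1), every pair in $\rel{hA}$ has the form $(sL,sL')$, and \eqref{eq:cod}
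determines $\rel{(hB)[sL]}$. The family condition for $\lat\kappa B$ therefore
gives $\rel{(hB)[sL]}=\rel{(hB)[sL']}$. So $tB$ is a family over $tA$, and the
first program is in $\tau_i$.

It remains to show that the second program relates $M$ and $M'$ exactly when
$(tM,tM')\in\rel{Qx{:}tA.tB}$. For $\Sigma$ this is \eqref{eq:dom}
and~\eqref{eq:cod} with $f$ the identity. For $\Pi$, the deletions $f$ with
$f\kappa=\emptyset$ impose no constraint on $M$ and $M'$. By \eqref{eq:dom},
\eqref{eq:cod} and (C1), each remaining $f$ requires that
\[
  ((hM)\,N,(hM')\,N')\in\rel{(hB)[N]}\quad\text{for all }(N,N')\in\rel{hA}.
\]
As $h$ ranges over all $gt$, this is the definition of
$(tM,tM')\in\rel{\Pi x{:}tA.tB}$.
\end{proof}

\subsection{Meaning explanation}

Judgments are built from formal terms and are always well scoped. They have a
list $\Delta$ of clock variables, and either a list $\Gamma$ of declarations
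$x:A$ or a list $\Psi$ of variables. An \emph{environment} $\gamma$ assigns
clocks to the clock variables and programs to the term variables. We write
$M\gamma$ for the resulting instance of $M$. Formal terms contain no clocks, so
$f(M\gamma)=M(f\gamma)$.

Environments for $\Delta;\Gamma$ are \emph{similar}, written
$\gamma\sim\gamma'$, if they agree on $\Delta$ and each $x:A$ in $\Gamma$
satisfies $A\gamma\doteq A\gamma'$ and $(x\gamma,x\gamma')\in\rel{A\gamma}$.

\begin{definition}[Truth of judgments]\label{def:truth}\leavevmode
\begin{enumerate}
\item $\Delta;\Gamma\vdash M=N:A$ is true if, whenever $\gamma\sim\gamma'$, we
  have $A\gamma\doteq A\gamma'$ and $(M\gamma,N\gamma')\in\rel{A\gamma}$. We
  abbreviate $M=M:A$ to $M:A$.
\item $\Delta;\Psi\vdash M\conv N$ is true if $M\gamma\simeq N\gamma$ for every
  environment $\gamma$.
\end{enumerate}
\end{definition}

Thus an equality judgment asserts that $A$ is a type. Sterling and Harper make
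this an assumption instead, while noting that either convention is possible. For
closed judgments at a base type the conventions agree.

\begin{theorem}[Canonicity]\label{thm:canonicity}
If $\cdot\,;\cdot\vdash M:\bool$ is true, then so is one of
$\cdot\,;\cdot\vdash M\conv\kw{tt}$ and $\cdot\,;\cdot\vdash M\conv\kw{ff}$. No
judgment $\cdot\,;\cdot\vdash M:\void$ is true.
\end{theorem}

\begin{proof}
The empty environment is similar to itself. So $(M,M)$ belongs to $\rel\bool$ or
to $\rel\void$ respectively, and we read off the result from
Figure~\ref{fig:table}.
\end{proof}

\begin{lemma}\label{lem:env}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Similarity is a PER, and $\gamma\sim\gamma'$ implies
  $f\gamma\sim f\gamma'$.
\item[\textup{(b)}] Suppose $M=N:A$ is true. As $\gamma$ ranges over one
  similarity class, $\rel{A\gamma}$ is constant, and all the programs $M\gamma$
  and $N\gamma$ lie in one class of it.
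\item[\textup{(c)}] $A=B:\U_i$ is true if and only if, whenever
  $\gamma\sim\gamma'$, the programs $A\gamma$ and $B\gamma'$ are in $\tau_i$ and
  have the same relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from (T1), (T3) and the corresponding properties of $\doteq$.
For~(b), every $M\gamma$ is related to every $N\gamma'$ in a fixed PER. For~(c),
applying the stated condition to $f\gamma\sim f\gamma'$ for all $f$ gives
$A\gamma\doteq_i B\gamma'$; the converse is trivial.
\end{proof}

\subsection{Validated rules}

Figure~\ref{fig:rules} contains all the rules validated in~\cite{sh}, with rules
of the same shape merged; Remark~\ref{rem:rules} records two points of
transcription. We have added cumulativity, elimination for $\isect$, and the
formation rules for $\void$, $\unit$, $\kw{nat}$, $\kw W$ and $\kw{Eq}$. The
ambient context is suppressed, and a variable to the left of $\vdash$ is a fresh
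addition to it. Free clock variables, such as $k'$ in the elimination rules and
$k$ in $\lat k$, are arbitrary clock variables in scope.

\begin{figure}[p]
\small
\begin{mathpar}
\inferrule[conv-sym]{M\conv N}{N\conv M}\and
\inferrule[conv-trans]{M\conv N\\N\conv O}{M\conv O}\and
\inferrule[weaken]{M=N:A}{x:B\vdash M=N:A}\and
\inferrule[hyp]{ }{x:A\vdash x:A}\and
\inferrule[conv-mem]{M'=N:A\\M\conv M'}{M=N:A}\and
\inferrule[conv-ty]{M=N:A'\\A\conv A'}{M=N:A}\and
\inferrule[sym]{M=N:A}{N=M:A}\and
\inferrule[trans]{M=N:A\\N=O:A}{M=O:A}\and
\inferrule[replace]{A=A':\U_i\\M=N:A}{M=N:A'}\and
\inferrule[univ]{i<j}{\U_i:\U_j}\and
\inferrule[cumul]{A=A':\U_i\\i\le j}{A=A':\U_j}\and
\inferrule[base]{C\in\{\void,\unit,\bool,\kw{nat}\}}{C:\U_i}\and
\inferrule{ }{\star:\unit}\and
\inferrule{ }{\kw{tt}:\bool}\and
\inferrule{ }{\kw{ff}:\bool}\and
\inferrule[dep-form]{A=A':\U_i\\x:A\vdash B=B':\U_i\\Q\in\{\Sigma,\Pi,\kw W\}}
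  {Qx{:}A.B=Qx{:}A'.B':\U_i}\and
\inferrule[eq-form]{A=A':\U_i\\M=M':A\\N=N':A}
  {\kw{Eq}_A(M,N)=\kw{Eq}_{A'}(M',N'):\U_i}\and
\inferrule[pair]{A:\U_i\\x:A\vdash B:\U_i\\\\M=M':A\\N=N':B[M]}
  {\langle M,N\rangle=\langle M',N'\rangle:\Sigma x{:}A.B}\and
\inferrule[lam]{A:\U_i\\x:A\vdash B:\U_i\\\\x:A\vdash M=M':B}
  {\lambda x.M=\lambda x.M':\Pi x{:}A.B}\and
\inferrule[app]{A:\U_i\\x:A\vdash B:\U_i\\\\M=M':\Pi x{:}A.B\\N=N':A}
  {M\,N=M'N':B[N]}\and
\inferrule[clock-form]{k\vdash A=A':\U_i\\Q\in\{\Pi,\isect\}}
  {Qk.A=Qk.A':\U_i}\and
\inferrule[clock-lam]{k\vdash A:\U_i\\k\vdash M=M':A}
  {\Lambda k.M=\Lambda k.M':\Pi k.A}\and
\inferrule[clock-app]{k\vdash A:\U_i\\M=M':\Pi k.A}{M\,k'=M'k':A[k']}\and
\inferrule[isect-intro]{k\vdash A:\U_i\\k\vdash M=M':A}{M=M':\isect k.A}\and
\inferrule[isect-elim]{k\vdash A:\U_i\\M=M':\isect k.A}{M=M':A[k']}\and
\inferrule[irrelevance]{A:\U_i\\k\text{ fresh}}{A=\isect k.A:\U_i}\and
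\inferrule[isect-sigma]{k\vdash A:\U_i\\k,\,x:A\vdash B:\U_i}
  {\isect k.\Sigma x{:}A.B=\Sigma x{:}(\isect k.A).\isect k.B:\U_i}\and
\inferrule[later-form]{A=A':\lat k\U_i}{\lat kA=\lat kA':\U_i}\and
\inferrule[later-intro]{M=M':A\\A:\U_i}{M=M':\lat kA}\and
\inferrule[force]{\isect k.A=\isect k.A':\U_i}
  {\isect k.\lat kA=\isect k.A':\U_i}\and
\inferrule[later-dep]{A=A':\U_i\\x:\lat kA\vdash B=B':\lat k\U_i\\
  Q\in\{\Sigma,\Pi\}}
  {\lat k(Qx{:}A.B)=Qx{:}\lat kA'.\,\lat kB':\U_i}\and
\inferrule[fix]{x:\lat kA\vdash M=M':A}{\fix x.M=\fix x.M':A}
\end{mathpar}
\caption{The rules of \CTT.}\label{fig:rules}
\end{figure}

\begin{theorem}\label{thm:rules}
Every rule in Figure~\ref{fig:rules} takes true premises to a true conclusion.
\end{theorem}

\begin{proof}
Let $\gamma\sim\gamma'$ be environments for the conclusion. We write
$(\gamma,N)$ and $(\gamma,\kappa)$ for extensions of $\gamma$. For a fresh clock
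variable we always have $(\gamma,\kappa)\sim(\gamma',\kappa)$. For a fresh
$x:A$, we have $(\gamma,N)\sim(\gamma',N')$ when $A\gamma\doteq A\gamma'$ and
$(N,N')\in\rel{A\gamma}$. Judgments at $\U_i$ are proved using
Lemma~\ref{lem:env}(c).

\paragraph{Structural rules}
\textsc{conv-sym}, \textsc{conv-trans}, \textsc{weaken} and \textsc{hyp} hold by
definition. \textsc{conv-mem} follows from (T1), and \textsc{conv-ty} from (T2)
and Lemma~\ref{lem:eval}. \textsc{sym}, \textsc{trans} and \textsc{replace}
follow from Lemma~\ref{lem:env}(b). \textsc{univ}, \textsc{cumul}, \textsc{base}
and the three rules for constants follow from Figure~\ref{fig:table} and
Theorem~\ref{thm:hierarchy}.

\paragraph{Formation}
For \textsc{dep-form}, fix $f$. The types $A(f\gamma)$ and $A'(f\gamma')$ are in
$\tau_i$ and have the same relation. If $(N,N')$ belongs to it, the four
extensions of $f\gamma$ or $f\gamma'$ by $N$ or $N'$ are similar to one another.
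By Lemma~\ref{lem:env}(b), the instances of $B$ and $B'$ at these environments
are in $\tau_i$ and all have the same relation. Hence $B\gamma$ and $B'\gamma'$
are families. The two types in the conclusion receive the same relation, because
their rows consult only the relations just compared.

For \textsc{eq-form}, the pairs $(M\gamma,M'\gamma')$ and $(N\gamma,N'\gamma')$
belong to the PER $\rel{A\gamma}=\rel{A'\gamma'}$. So both conditions hold, and
$M\gamma$ is related to $N\gamma$ exactly when $M'\gamma'$ is related to
$N'\gamma'$. For \textsc{clock-form}, apply the premise to
$(\gamma,\kappa)\sim(\gamma',\kappa)$ for every $\kappa$. The premise of
\textsc{later-form} is the hypothesis of Lemma~\ref{lem:later}, with
$\kappa=k\gamma$.

\paragraph{Introduction}
In \textsc{pair}, \textsc{lam}, \textsc{clock-lam} and \textsc{isect-intro}, the
formation rules show that the two instances of the concluding type are equal, so
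only membership is left to check. By (T1) we may replace a redex by its reduct.

For \textsc{pair}, the projections reduce to the components. In particular
$\langle M,N\rangle\gamma.1$ is related to $M\gamma$, so these two programs give
the same relation when substituted into $B\gamma$. The last two premises now
apply. For \textsc{lam}, given $f$ and $(N,N')\in\rel{A(f\gamma)}$, apply the
last premise to $(f\gamma,N)\sim(f\gamma',N')$. For \textsc{clock-lam} and
\textsc{isect-intro}, apply it to $(\gamma,\kappa)\sim(\gamma',\kappa)$.
\textsc{later-intro} follows from (T3) and Lemma~\ref{lem:later}.

\paragraph{Elimination}
For \textsc{app}, equality of the instances of $B[N]$ is the second premise at
$(\gamma,N\gamma)\sim(\gamma',N\gamma')$. Membership is the $\Pi$ row with $f$
the identity. For \textsc{clock-app} and \textsc{isect-elim}, put
$\kappa=k'\gamma$. Use the first premise at
$(\gamma,\kappa)\sim(\gamma',\kappa)$, and the relevant row at $\kappa$.

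\paragraph{Equations between types}
\textsc{irrelevance} and \textsc{force} follow from
Lemma~\ref{lem:equations}(a) and~(b), applied to the instance at one
environment. For \textsc{later-dep}, the rules \textsc{later-intro},
\textsc{later-form} and \textsc{dep-form} give
\[
  Qx{:}\lat kA.\,\lat kB=Qx{:}\lat kA'.\,\lat kB':\U_i,
\]
and Lemma~\ref{lem:equations}(c) lets us replace the left side by
$\lat k(Qx{:}A.B)$.

In \textsc{isect-sigma}, both sides are in $\U_i$ by the formation rules. For
the right side, note that $\rel{(\isect k.A)\gamma}\subseteq
\rel{A(\gamma,\kappa)}$ for every $\kappa$, so the second premise remains true
when $x$ is declared at type $\isect k.A$. At $\gamma$, each side relates $M$
and $M'$ exactly when, for all $\kappa$,
\[
  (M.1,M'.1)\in\rel{A(\gamma,\kappa)}\quad\text{and}\quad
  (M.2,M'.2)\in\rel{B(\gamma,\kappa,M.1)}.
\]

\paragraph{Guarded recursion}
Put $F=\fix x.M$ and $F'=\fix x.M'$. We prove $A\gamma\doteq A\gamma'$ and
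$(F\gamma,F'\gamma')\in\rel{A\gamma}$ for all $\gamma\sim\gamma'$, by induction
on the cardinality of $\kappa=k\gamma$. If $\kappa\neq\emptyset$, then
$t_\kappa\kappa$ has one tick fewer, so the induction hypothesis applies to
$t_\kappa\gamma\sim t_\kappa\gamma'$. Whether or not $\kappa$ is empty,
Lemma~\ref{lem:later} and the row for $\lat\kappa$ therefore show that
\[
  (\gamma,F\gamma)\sim(\gamma',F'\gamma')
  \quad\text{in the context extended by }x:\lat kA .
\]
The premise gives $A\gamma\doteq A\gamma'$, and it relates the reducts of
$F\gamma$ and $F'\gamma'$ in $\rel{A\gamma}$. We conclude by (T1).
\end{proof}

The formation rules, \textsc{univ} and \textsc{cumul} give the closure
properties of the universes. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:rules}
Our \textsc{isect-sigma} allows $B$ to depend on $x$. The premises printed
in~\cite{sh} imply ours by \textsc{sym}, \textsc{trans} and \textsc{weaken}.

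In the two rules merged as \textsc{later-dep}, the text of~\cite{sh} declares
$x$ using a type metavariable that occurs nowhere else in the rule. We read it
as $\lat kA$, the domain on the right side of the conclusion. Reading it as $A$
would make the rule false. Indeed, take $A=A'=\lat k\void$, $B=\unit$ and
$B'=\void$. Then $x:A\vdash B=B':\lat k\U_i$ is true, since $x$ exists only
when $k$ has run out. Yet when $k$ has one tick left, $\lat k(A\to\unit)$ is
inhabited and $\lat kA\to\lat k\void$ is not.
\end{remark}

\subsection{Example: streams}\label{sec:streams}

From $X:\lat k\U_i$ the formation rules give $\bool\times\lat kX:\U_i$. Hence
\textsc{fix} and \textsc{clock-lam} give $\kw{stream}:\Pi k.\U_i$, and so
$\kw{sequence}:\U_i$. Unfolding the fixed point yields
$\kw{stream}\,k=\bool\times\lat k(\kw{stream}\,k)$. Then \textsc{isect-sigma},
\textsc{irrelevance} and \textsc{force} give
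\[
  \kw{sequence}
  =(\isect k.\bool)\times\isect k.\lat k(\kw{stream}\,k)
  =\bool\times\kw{sequence}\;:\;\U_i .
\]
The program $\fix x.\langle\kw{tt},x\rangle$ belongs to $\kw{stream}\,k$ by
\textsc{fix}, and to $\kw{sequence}$ by \textsc{isect-intro}. Concretely, if
$\kappa$ has $n$ ticks then $\rel{\kw{stream}\,\kappa}$ relates two programs
when their first $n+1$ bits evaluate and agree, and $\rel{\kw{sequence}}$ asks
this of every bit.

\section{Survey of Related Work}

\subsection{Guarded Computational Type Theory}

The closest work is that of Sterling and Harper~\cite{sh}. The theorem, the
language and the rules are theirs. So are several choices behind
Figure~\ref{fig:table}: the irrelevant quantifier is an intersection, types are
equal when they have the same elements, $\Pi$ and $\Sigma$ are specified through
their eliminations, and $\lat\kappa A$ requires $A$ to be a type only later.
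Our contribution is the interpretation of clocks as finite sets acted on by
deletions, and the proof that results from it.

\subsection{Presheaf models of clocks}

Guarded recursion with one clock is modelled by the topos of trees~\cite{bmss}.
For several clocks, Bizjak and M{\o}gelberg introduced \emph{synchronization},
the identification of clock names, in order to interpret unrestricted clock
substitution~\cite{bm15}. Their later model~\cite{bm20} uses nearly the same
base category as~\cite{sh}. It has been extended to Clocked Type
Theory~\cite{mmv} and to larger ordinals~\cite{mogelberg}, in each case with
universes indexed by clocks. Palombi and Sterling~\cite{ps} characterize
multi-clock topoi of this kind by a universal property.

\paragraph{Discussion} In those models, force is proved by introducing a fresh
clock with one extra unit of time. Our (C3) is a version of that idea. The
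difference is that a fresh \emph{tick} can be placed on top of any given clock,
so that a single deletion does the work of both advancing the fresh clock and
synchronizing it. Quantifying over deletions in the $\Pi$ row is the usual
Kripke interpretation of functions. The use of an action on syntax in place of
explicit worlds is familiar from nominal renaming sets~\cite{gh}.

\subsection{Operational accounts of type theory}

Types as PERs of untyped programs go back to Martin-L\"of's meaning
explanations~\cite{ml} and to Allen~\cite{allen}. Constructing a type system as
a least fixed point among partial functions is due to Harper~\cite{harper}.
Canonicity results are also known for other guarded calculi. These include
Clocked Type Theory~\cite{bgm}, whose reduction semantics does not include clock
irrelevance, and the stratified theory of Gratzer and Birkedal~\cite{gb}. The
word ``tick'' is borrowed from~\cite{bgm}, where ticks are variables of the
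calculus; here they occur only in the semantics.

\section{Perspective and Future Work}

The semantics given here is a new model of the rules of \CTT. We do not claim
that it makes the same open judgments true as the model of~\cite{sh}. The proof
has not been mechanized, and it uses ordinals in one place, to reach the fixed
point of $\Phi_i$.

Apart from Lemma~\ref{lem:clock} and the fact that $t_\kappa$ shortens $\kappa$,
nothing specific to finite sets was used. It would be interesting to know
whether the same clocks yield a denotational model, and whether they can
interpret the tick variables of Clocked Type Theory.

\appendix

\section{Later and Implication in the Topos of Clocks}\label{app}

Nothing above depends on this appendix. In~\cite{sh}, a world is a nonempty
finite set of clock names, each with a time in $\Nat$. A future of a world is
given by a map of names into another world that does not increase times. This
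map need not be injective. A world forces $\triangleright_\kappa\phi$ if
$\kappa$ has time $0$, or if $\phi$ is forced after lowering the time of
$\kappa$ by one. The appendix of~\cite{sh} asserts that
\[
  \triangleright_\kappa(\phi\Rightarrow\psi)
  \;=\;(\triangleright_\kappa\phi\Rightarrow\triangleright_\kappa\psi),
\]
which is the propositional form of \textsc{later-dep} for $\Pi$.

For a counterexample, take two clocks $\kappa,\kappa'$ and put
\[
  \psi=\triangleright_{\kappa'}\bot,\qquad
  \phi=(\triangleright_\kappa\bot\Leftrightarrow\triangleright_{\kappa'}\bot).
\]
Write $(m,n)$ for a world in which the two clocks are distinct and have times
$m$ and $n$. The formula $\psi$ says that $\kappa'$ has time $0$. The formula
$\phi$ holds wherever the clocks have been identified. It fails at $(m,n)$ when
$n>0$, because of the future $(0,n)$.

The world $(2,1)$ does not force $\triangleright_\kappa(\phi\Rightarrow\psi)$.
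Indeed, $(1,1)$ has a future in which the clocks are identified at time $1$, and
there $\phi$ holds and $\psi$ fails.

However, $(2,1)$ does force
$\triangleright_\kappa\phi\Rightarrow\triangleright_\kappa\psi$. Consider a
future that forces $\triangleright_\kappa\phi$. If the clocks are identified,
their common time is at most $1$, so $\triangleright_\kappa\psi$ holds. If the
future is $(0,n)$, then $\triangleright_\kappa\psi$ holds trivially. If it is
$(m+1,n)$, then $\phi$ holds at $(m,n)$, so $n=0$ and
$\triangleright_\kappa\psi$ holds again.

The argument in~\cite{sh} lifts a future of the lowered world to a future of the
original world by adding one to the time of $\kappa$. This lift need not exist
once $\kappa$ has been identified with another clock. The accompanying Coq
development takes the principles of the topos as axioms, so the counterexample
does not conflict with it. In our semantics the required lifting is (C2).

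\end{document}
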